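\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rem}{\mathfrak R}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Defect correction with a first-order driver]{Defect correction with a first-order driver: sharp convergence rates for symmetric hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the convergence rate of the defect correction iteration that solves a high-order discretization of a linear symmetric hyperbolic system by repeated first-order solves. Coefficients may vary and the dimension is arbitrary. For second-order upwind-biased schemes and steady problems with a time-like function, $n$ iterations reduce the error by $C\exp(-cn\min\{1,nh\})$. An implicit time step takes $O(\sqrt{\mathrm{CFL}})$ iterations per digit. On the torus, the averaged iterates attain discretization accuracy for rough solutions after $O(h^{-1/3})$ steps. The counts $h^{-1/2}$, $\sqrt{\mathrm{CFL}}$, and $h^{-1/3}$ are sharp, and the second cannot be improved by Krylov acceleration or by another monotone stencil that is not aligned with the flow. Analogous contraction estimates hold for stabilized finite elements of any degree on unstructured meshes.
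\\[1ex]\noindent\textsc{Keywords.} Defect correction, upwind schemes, symmetric hyperbolic systems, low-order preconditioning.
\end{abstract}

\maketitle

\section{Introduction}

High-order discretizations of hyperbolic systems are commonly solved by passing the residual of the high-order scheme (the \emph{target}) repeatedly to a solver for a first-order scheme (the \emph{driver}). In this work we determine how many such steps are needed.

The iteration goes back to the deferred correction scheme of Khosla and Rubin \cite{KR74} and is an instance of the defect correction principle \cite{St78,Ha85}. Hemker \cite{He86} and Koren \cite{Ko88} made it the outer loop of multigrid solvers for the Euler equations. The same construction is present whenever an implicit flow solver replaces the Jacobian of a second-order scheme by that of first-order upwinding. Its appeal is that the driver has a compact stencil and is well suited to sweeping and multigrid methods.

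The available theory is of two kinds. First, a fixed number of steps raises the order of accuracy where the solution is smooth \cite{Ha85,EL89,AL90}. Such estimates give no rate of convergence to the target solution, and they do not apply at discontinuities. Second, convergence has been examined for scalar advection with constant coefficients on uniform grids. D\'esid\'eri and Hemker \cite{DH95} found an asymptotic factor of $1/2$ by Fourier and matrix analysis. Diskin and Thomas \cite{DT00} showed by a half-space mode analysis that in two dimensions the asymptotic regime is preceded by a slow phase. In particular, the number of steps needed to reach discretization accuracy can grow like $h^{-1/3}$. To our knowledge, no bound with sharp mesh dependence has been proved for variable coefficients or for systems, and none is available on unstructured meshes. Nor has it been decided whether acceleration or a better monotone driver removes the slow phase.

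A perturbation argument is obstructed by the components that vary slowly along characteristics and oscillate across them, whose role was explained by Brandt and Yavneh \cite{BY92}. On these components the numerical viscosity of the driver is much larger than the whole target operator. We therefore measure the error in the seminorm defined by that viscosity. In this seminorm, each step loses an energy comparable to the high-order dissipation of the target, and a discrete interpolation inequality converts the loss into a rate. Exponential weights, used as in \cite{JNP84} but with a strength that grows with the number of steps, then describe the transition from the slow phase to the fast one.

For the second-order $\kappa$-schemes, which include the Fromm and QUICK schemes, we obtain the following results.
\begin{itemize}
\item A steady problem is solved to tolerance $\epsilon$ in $O(\sqrt{|\log\epsilon|/h}+|\log\epsilon|)$ steps. The slow phase lasts $h^{-1/2}$ steps in the worst case, which is longer than the delay identified in \cite{DT00}.
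\item An implicit time step takes $O(\sqrt{\Delta t/h})$ steps per digit. No method built from monotone solves of the usual non-aligned type and from local operations does better.
\item The $h^{-1/3}$ law of \cite{DT00} for discretization accuracy holds for variable coefficient systems, in a mean square sense over the iterates.
\end{itemize}
For stabilized finite elements of degree $p$, the first two upper bounds hold with the exponent $p/(p+1)$ of $1/h$ and $\Delta t/h$ in place of $1/2$.

The theory is linear, so limiters are excluded, and the driver is solved exactly. Steady problems are assumed to admit a time-like function, which rules out subsonic flow. This assumption is not needed for time steps. We do not prove sharpness for finite elements of degree $p\ge2$.

Section~\ref{S:problem} fixes the model problem. Section~\ref{S:framework} introduces two families of discretizations and the four assumptions on which the analysis rests. The iteration and the main results are stated in Section~\ref{S:results}, and the abstract results are proved in Section~\ref{S:analysis}. Sections~\ref{S:kappa} and~\ref{S:fe} verify the assumptions for the two families. Section~\ref{S:lower} contains the lower bounds.

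\section{Problem formulation and notation}\label{S:problem}

Let $\Omega$ be a bounded Lipschitz domain in $\R^d$ or the torus $(\R/\Z)^d$. We consider the system
\begin{equation}\label{E:pde}
 \mathcal Lu:=\sum_{i=1}^d\partial_i(A_iu)+Bu+\beta u=f\qquad\text{in }\Omega
\end{equation}
for a vector-valued unknown $u$, with the incoming characteristic variables prescribed on $\partial\Omega$. The matrices $A_i$ are symmetric. The fields $A_i$ and $B$ are defined on $\R^d$, have bounded derivatives up to order three, and are periodic in the case of the torus. Boundary data only affect the discrete right-hand side and play no role below.

We distinguish two regimes.
\begin{itemize}
\item[(T)] \emph{Implicit time step}: $\beta=1/\Delta t\ge1$. Then $1/(\beta h)$ is the CFL number, up to the wave speed.
\item[(S)] \emph{Steady problem}: $\beta=0$, and there is a \emph{time-like function} $\varphi\in C^2(\R^d)$ with $\sum_iA_i\partial_i\varphi\ge I$ on $\overline\Omega$.
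\end{itemize}
Regime (S) includes advection by a field with a positive component in some fixed direction. It also includes the symmetrized linear Euler equations for a flow that is supersonic in a fixed direction, and symmetric hyperbolic evolution problems written in space--time.

The analysis uses a parameter $\lambda$, which is not part of the algorithm. In regime (T) we set $\lambda=0$ and $\varphi=0$. In regime (S), $\lambda\ge1$ is free. In both cases
\[
 \sigma:=\beta+\lambda,\qquad 1\le\sigma\le1/h .
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. Unless stated otherwise, the constants $c,C>0$ and those hidden in $\lesssim$ and $\simeq$ are independent of $h$, $\beta$, $\lambda$, and the number of iterations.

\section{Pairs of discretizations}\label{S:framework}

A pair consists of a finite-dimensional space $V_h$ with a nodal basis and two bilinear forms, the target $a_h$ and the driver $\ell_h$. Their difference is denoted by
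\[
 b_h:=\ell_h-a_h .
\]
Two seminorms $|\cdot|_K$ and $|\cdot|_D$ represent the dissipation of the driver and of the target.

\subsection{Upwind-biased finite volume schemes}\label{S:defkappa}

Let $V_h$ consist of the functions on the cells of a uniform grid of width $h$ that vanish when the cell center is outside $\Omega$. For cell or face functions, $(u,v)=h^d\sum u\cdot v$, where the sum runs over the whole grid. On a face with normal $e_i$, let $\delta_iv$ be the undivided difference and $\{v\}_i$ the mean of the two adjacent values. Let $S_i$ be the shift $(S_ig)(x)=g(x+he_i)$.

Choose a flux splitting $A_i=A_i^+-A_i^-$ with bounded, Lipschitz, symmetric positive semi-definite $A_i^\pm$. Exact upwinding, $A_i^\pm=(|A_i|\pm A_i)/2$, is allowed. For face functions put
\[
 \langle g,g'\rangle_{i,\pm}:=(2h)^{-1}(A_i^\pm g,g'),\qquad |g|_{i,\pm}^2:=\langle g,g\rangle_{i,\pm}.
\]
The first-order upwind scheme is
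\begin{equation}\label{E:upwind}
 \ell_h(u,v)=((B+\beta)u,v)-\frac1h\sum_i(A_i\{u\}_i,\delta_iv)+\sum_{i,\pm}\langle\delta_iu,\delta_iv\rangle_{i,\pm}.
\end{equation}
Fix $\kappa\in(-1,1)$, and set $\tau=(1-\kappa)/2$ and $T_i^\pm=(1-\tau)+\tau S_i^{\mp1}$. The $\kappa$-scheme \cite{vL85} adds $\frac12T_i^+\delta_iu$ to the left state in the upwind flux and subtracts $\frac12T_i^-\delta_iu$ from the right state. Hence
\begin{equation}\label{E:kappa}
 b_h(u,v)=\sum_{i,\pm}\langle T_i^\pm\delta_iu,\delta_iv\rangle_{i,\pm}.
\end{equation}
The values $\kappa=0,\frac13,\frac12$ give the Fromm, third-order upwind, and QUICK schemes. We set
\[
 |v|_K^2:=\sum_{i,\pm}|\delta_iv|_{i,\pm}^2,\qquad
 |v|_D^2:=\tau(1-\tau)\sum_{i,\pm}|(1-S_i^{\mp1})\delta_iv|_{i,\pm}^2 .
\]

\subsection{Stabilized finite elements}\label{S:deffe}

Let $\Omega$ be a Lipschitz polytope or the torus, with a shape-regular, quasi-uniform simplicial mesh of size $h$. Let $V_h$ be the continuous Lagrange space of degree $p\ge1$. With the outer normal $\nu$, put $A_\nu=\sum_i\nu_iA_i$, $A_\nu^-=(|A_\nu|-A_\nu)/2$, and
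\[
 g(u,v):=(\mathcal Lu,v)+(A_\nu^-u,v)_{\partial\Omega}.
\]
For each vertex $z$, let $k_z$ and $s_z$ be symmetric bilinear forms on the restrictions of $V_h$ to the vertex patch $\omega_z$, such that
\begin{equation}\label{E:stab}
 h\min_{q\in\mathcal P_p}\|\nabla(v-q)\|_{\omega_z}^2\lesssim s_z(v,v)\le k_z(v,v)\simeq h\|\nabla v\|_{\omega_z}^2 .
\end{equation}
The target and the driver are
\[
 a_h=g+\sum_zs_z,\qquad \ell_h=g+\sum_zk_z,
\]
and we set $|v|_K^2=\sum_zk_z(v,v)$ and $|v|_D^2=\sum_zs_z(v,v)$.

\begin{remark}[Possible stabilizations]
The driver is an artificial viscosity method, as in \cite{AL90}. Taking for $s_z$ a multiple of the left-hand side of \eqref{E:stab} gives a local projection stabilization on overlapping patches, cf.\ \cite{Kn10}. For $p=1$, the gradient jump penalty \cite{BH04} satisfies \eqref{E:stab} when the artificial viscosity is a large enough multiple of $h$.
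\end{remark}

\subsection{Assumptions on the pair}

Let $W\colon V_h\to V_h$ multiply each nodal value by the value of $e^{-\lambda\varphi}$ at the node, and define
\[
 \ell_h^\lambda(u,v):=\ell_h(W^{-1}u,Wv),\qquad b_h^\lambda(u,v):=b_h(W^{-1}u,Wv).
\]
We use the energy norm, the dissipation norm, and the remainder
\begin{gather*}
 \tn v^2:=|v|_K^2+(1+\beta)\|v\|^2,\qquad |v|_*^2:=|v|_D^2+\sigma\|v\|^2,\\
 \Rem(v):=(1+\sigma^2h)\|v\|^2+\sigma h^{1/2}\|v\|\,|v|_K+\sigma h|v|_K^2 .
\end{gather*}
We assume that there are an integer $r\ge2$ and a constant $C_0$ such that the following hold for all $u,v\in V_h$.
\begin{itemize}
\item The driver is dissipative:
\begin{equation}\label{DC1}\tag{DC1}
 \ell_h^\lambda(v,v)\ge|v|_K^2+\sigma\|v\|^2-C_0\Rem(v).
\end{equation}
\item The correction is dominated by the dissipation of the driver:
\begin{equation}\label{DC2}\tag{DC2}
 2b_h^\lambda(u,v)\le|u|_K^2-|u|_D^2+|v|_K^2+C_0\Rem(u)+C_0\Rem(v).
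\end{equation}
\item The dissipation of the target controls derivatives of order $r$:
\begin{equation}\label{DC3}\tag{DC3}
 |v|_K^2\lesssim(\sigma h)^{-1+1/r}|v|_*^2,\qquad |v|_D^2\lesssim|v|_K^2+\|v\|^2 .
\end{equation}
\item The weight is bounded: in regime (S),
\begin{equation}\label{DC4}\tag{DC4}
 \tn{W^{\pm1}v}\le e^{C_0\lambda}\tn v .
\end{equation}
\end{itemize}

\section{Defect correction and main convergence results}\label{S:results}

\subsection{The iteration}

The discrete problem is $a_h(u_h,v)=(f_h,v)$ for all $v\in V_h$. Given $u^n\in V_h$, one step of defect correction determines $u^{n+1}\in V_h$ from
\begin{equation}\label{E:iteration}
 \ell_h(u^{n+1}-u^n,v)=(f_h,v)-a_h(u^n,v)\qquad\forall v\in V_h .
\end{equation}
The error is propagated by the operator $E$ defined by $\ell_h(Eu,v)=b_h(u,v)$.

\subsection{Main convergence results}

\begin{theorem}[Time steps]\label{T:step}
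Assume \eqref{DC1}--\eqref{DC3} in regime \textup{(T)}. There are $\sigma_0,c_0>0$ such that, for $\sigma_0\le\beta\le c_0/h$, both discrete problems are uniquely solvable and
\[
 \tn{u^n-u_h}\le C\exp\bigl(-c\,n\,(\beta h)^{1-1/r}\bigr)\tn{u^0-u_h}.
\]
\end{theorem}

\begin{theorem}[Steady problems]\label{T:steady}
Assume \eqref{DC1}--\eqref{DC4} in regime \textup{(S)}. For all sufficiently small $h$, both discrete problems are uniquely solvable and
\[
 \tn{u^n-u_h}\le C\exp\bigl(-c\,n\min\{1,nh\}^{r-1}\bigr)\tn{u^0-u_h}.
\]
In particular, the spectral radius of $E$ is at most $e^{-c}$. The error is reduced by a factor $\epsilon\le\frac12$ within $O(h^{-1+1/r}|\log\epsilon|^{1/r}+|\log\epsilon|)$ steps.
\end{theorem}

\begin{theorem}[Admissible pairs]\label{T:pairs}
Assumptions \eqref{DC1}--\eqref{DC4} hold with $r=2$ for the schemes of Section~\ref{S:defkappa}, and with $r=p+1$ for those of Section~\ref{S:deffe}.
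\end{theorem}

To discuss accuracy, let $P$ denote cell averaging and, for $0<s\le1$, let
\[
 \|u\|_{(s)}:=\|u\|+\sup_{y\ne0}|y|^{-s}\|u(\cdot+y)-u\| .
\]
Piecewise smooth functions with jumps have finite norm for $s=\frac12$.

\begin{theorem}[Accuracy of the iterates]\label{T:accuracy}
Consider a $\kappa$-scheme on the torus, with a fixed $\beta\ge\sigma_0$ and $h\le c_0/\beta$. Let $u$ solve \eqref{E:pde}, and take $f_h=Pf$ and $u^0=0$. Then, for all $n\ge1$ and with a constant depending on $\beta$,
\[
 \Bigl(\frac1n\sum_{k=1}^n\|u^k-Pu\|^2\Bigr)^{1/2}\lesssim\Bigl(h^{2s/3}+(h/n)^{s/2}\Bigr)\bigl(\|u\|_{(s)}+\|f\|_{(s)}\bigr).
\]
\end{theorem}

The term $h^{2s/3}$ is the classical error of a second-order scheme for data of smoothness $s$, cf.\ \cite{BTW75}. The two terms balance at $n\simeq h^{-1/3}$. The estimate also bounds the error of the mean of $u^1,\dots,u^n$ and, with twice the constant, that of at least three quarters of these iterates.

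\section{Convergence analysis}\label{S:analysis}

\subsection{The energy inequality}

\begin{lemma}\label{L:energy}
Assume \eqref{DC1}--\eqref{DC3}. There are $\varepsilon\in(0,\frac14]$, $\sigma_0\ge1$, and $c_0\in(0,1]$ such that, for $\sigma_0\le\sigma\le c_0/h$, the quadratic form
\[
 N(v):=|v|_K^2+2\sigma\|v\|^2-\varepsilon|v|_*^2
\]
satisfies
\begin{equation}\label{E:N}
 N(v)\simeq|v|_K^2+\sigma\|v\|^2,\qquad N(v)\le2\ell_h^\lambda(v,v).
\end{equation}
Moreover, if $u,v,\rho\in V_h$ satisfy $\ell_h^\lambda(v,\cdot)=b_h^\lambda(u,\cdot)+(\rho,\cdot)$, then
\begin{equation}\label{E:energy}
 N(v)\le N(u)-\tfrac12|u|_*^2+2(\rho,v).
\end{equation}
\end{lemma}

\begin{proof}
The second inequality in \eqref{DC3} gives $|v|_*^2\lesssim|v|_K^2+\sigma\|v\|^2$. Fix $\varepsilon$ so small that the equivalence in \eqref{E:N} holds. The first inequality in \eqref{DC3} gives $\sigma h|v|_K^2\lesssim(\sigma h)^{1/r}|v|_*^2$. Together with $\sigma\|v\|^2\le|v|_*^2$, this yields
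\[
 \Rem(v)\lesssim\bigl(\sigma^{-1}+(\sigma h)^{1/(2r)}\bigr)|v|_*^2 .
\]
We can therefore choose $\sigma_0$ and $c_0$ such that $3C_0\Rem(v)\le\varepsilon|v|_*^2$. Then \eqref{DC1} implies the inequality in \eqref{E:N}.

Next, test the equation for $v$ with $2v$ and use \eqref{DC1} and \eqref{DC2}:
\[
 |v|_K^2+2\sigma\|v\|^2-3C_0\Rem(v)\le|u|_K^2-|u|_D^2+C_0\Rem(u)+2(\rho,v).
\]
The left-hand side is at least $N(v)$. The right-hand side is at most
\[
 N(u)-|u|_D^2-2\sigma\|u\|^2+2\varepsilon|u|_*^2+2(\rho,v),
\]
and \eqref{E:energy} follows from $\varepsilon\le\frac14$.
\end{proof}

\subsection{Proofs of Theorems \ref{T:step} and \ref{T:steady}}

By \eqref{E:N}, the driver is invertible. For $e\in V_h$, the functions $u=We$ and $v=WEe$ satisfy the hypothesis of \eqref{E:energy} with $\rho=0$. Since $N(u)\lesssim(\sigma h)^{-1+1/r}|u|_*^2$ by \eqref{DC3}, we obtain
\begin{equation}\label{E:contraction}
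 N(WEe)\le\bigl(1-c(\sigma h)^{1-1/r}\bigr)N(We).
\end{equation}
Thus $I-E$ is invertible, and so is the target, because $a_h(u,v)=\ell_h((I-E)u,v)$. In regime (T) we have $W=I$ and $N\simeq\tn\cdot^2$. This proves Theorem~\ref{T:step}.

In regime (S), the operator $E$ does not depend on $\lambda$. Combining \eqref{E:contraction}, \eqref{E:N}, and \eqref{DC4}, we find constants $C_1,c_1>0$ with
\begin{equation}\label{E:family}
 \tn{E^ne}\le\exp\bigl(C_1\lambda-c_1n(\lambda h)^{1-1/r}\bigr)\tn e\qquad\forall\lambda\in[\sigma_0,c_0/h].
\end{equation}
Fix $\gamma\in(0,c_0]$ with $C_1\gamma\le\frac12c_1\gamma^{1-1/r}$, and let $h\le\gamma/\sigma_0$. Put
\[
 t=\min\{1,nh\},\qquad \lambda=\gamma t^r/h .
\]
Then $\lambda\le c_0/h$, and $\lambda\le\gamma nt^{r-1}$ because $t/h\le n$. If $\lambda\ge\sigma_0$, the exponent in \eqref{E:family} is at most $-\frac12c_1\gamma^{1-1/r}nt^{r-1}$. If $\lambda<\sigma_0$, then $t=nh$ and $nt^{r-1}<\sigma_0/\gamma$. In that case the claim follows from \eqref{E:family} with the parameter $\sigma_0$. This proves Theorem~\ref{T:steady}.\qed

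\section{Verification of the assumptions for $\kappa$-schemes}\label{S:kappa}

\subsection{Preliminaries}

Fix a face with center $y$ and normal $e_i$. Let $w=e^{-\lambda\varphi(y)}$ and $\zeta=\frac12\lambda h\,\partial_i\varphi(y)$. Since $\lambda h\le1$, and $\lambda$ is either zero or at least one,
\[
 e^{\lambda\varphi(y\pm he_i/2)}=w^{-1}\bigl(1\pm\zeta+O(\lambda^2h^2)\bigr).
\]
Writing $|v|_y$ for the largest modulus of $v$ on the four cells $y\pm\frac12he_i$, $y\pm\frac32he_i$, we infer
\begin{equation}\label{E:expand}
\begin{aligned}
 \{W^{-1}v\}_i&=w^{-1}\bigl(\{v\}_i+\tfrac12\zeta\delta_iv+O(\lambda^2h^2|v|_y)\bigr),\\
 \delta_i(W^{\pm1}v)&=w^{\pm1}\bigl(\delta_iv\mp2\zeta\{v\}_i+O(\lambda^2h^2|v|_y)\bigr),\\
 T_i^\pm\delta_i(W^{-1}v)&=w^{-1}\bigl(T_i^\pm\delta_iv+O(\lambda h|v|_y)\bigr).
\end{aligned}
\end{equation}
A face function $\eta$ of size $O(\lambda h|v|_y)$ satisfies
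\begin{equation}\label{E:eta}
 |\eta|_{i,\pm}\lesssim\sigma h^{1/2}\|v\| .
\end{equation}
Finally, since $A_i^\pm$ is Lipschitz and $\|\delta_iv\|\le2\|v\|$,
\begin{equation}\label{E:shift}
 |S_i^{\mp1}\delta_iv|_{i,\pm}^2\le|\delta_iv|_{i,\pm}^2+C\|v\|^2 .
\end{equation}

\subsection{Verification of \eqref{DC1}}

We treat the three terms of \eqref{E:upwind} in turn. The first is unchanged by the weight and is at least $(\beta-C)\|v\|^2$.

By \eqref{E:expand}, the contribution of direction $i$ to the second term equals
\begin{equation}\label{E:central}
 -\frac1h(A_i\{v\}_i,\delta_iv)+\lambda(\partial_i\varphi\,A_i\{v\}_i,\{v\}_i)
 -\frac\lambda4(\partial_i\varphi\,A_i\delta_iv,\delta_iv)+O(\lambda^2h\|v\|^2).
\end{equation}
Let $v_-$ and $v_+$ be the values on the two sides of a face. By the symmetry of $A_i$,
\begin{align*}
 A_i\{v\}_i\cdot\delta_iv&=\tfrac12(A_iv_+\cdot v_+-A_iv_-\cdot v_-),\\
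 A_i\{v\}_i\cdot\{v\}_i&=\tfrac12(A_iv_+\cdot v_++A_iv_-\cdot v_-)-\tfrac14A_i\delta_iv\cdot\delta_iv .
\end{align*}
The first identity and summation by parts show that the first term of \eqref{E:central} is $O(\|v\|^2)$. Since $|A_i\xi\cdot\xi|\le(A_i^++A_i^-)\xi\cdot\xi$, the terms that are quadratic in $\delta_iv$ are $O(\lambda h|v|_K^2)$. Moving the remaining coefficients from faces to cell centers costs $O(\lambda h\|v\|^2)$. Hence the sum of \eqref{E:central} over $i$ is
\[
 \lambda\sum_i(\partial_i\varphi\,A_iv,v)+O(\Rem(v))\ge\lambda\|v\|^2-C\Rem(v).
\]

The third term is $\sum_{i,\pm}\langle\delta_iv+\eta,\delta_iv+\eta'\rangle_{i,\pm}$, where $\eta$ and $\eta'$ obey \eqref{E:eta}. By the Cauchy--Schwarz inequality, it is at least $|v|_K^2-C\Rem(v)$. Adding the three bounds gives \eqref{DC1}.

\subsection{Verification of \eqref{DC2}}

By \eqref{E:kappa} and \eqref{E:expand},
\[
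 2b_h^\lambda(u,v)=2\sum_{i,\pm}\langle T_i^\pm\delta_iu+\eta,\delta_iv+\eta'\rangle_{i,\pm}
 \le\sum_{i,\pm}\bigl(|T_i^\pm\delta_iu+\eta|_{i,\pm}^2+|\delta_iv+\eta'|_{i,\pm}^2\bigr),
\]
where $\eta$ and $\eta'$ obey \eqref{E:eta} with $u$ and $v$, respectively. Every Hilbert seminorm satisfies
\[
 |(1-\tau)g+\tau g'|^2=(1-\tau)|g|^2+\tau|g'|^2-\tau(1-\tau)|g-g'|^2 .
\]
With \eqref{E:shift}, this gives
\[
 \sum_{i,\pm}|T_i^\pm\delta_iu|_{i,\pm}^2\le|u|_K^2-|u|_D^2+C\|u\|^2 .
\]
The terms involving $\eta$ are bounded by
\[
 C\sigma h^{1/2}\|u\|(|u|_K+\|u\|)+C\sigma^2h\|u\|^2\lesssim\Rem(u),
\]
and likewise for $\eta'$. This proves \eqref{DC2}.

\subsection{Verification of \eqref{DC3} and \eqref{DC4}}

Sum $(A_i^\pm\delta_iv,\delta_iv)$ by parts. In each cell, freeze $A_i^+$ on the right face and $A_i^-$ on the left face, which costs $O(h\|v\|^2)$. The Cauchy--Schwarz inequality then gives
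\[
 |\delta_iv|_{i,\pm}^2\lesssim h^{-1/2}\|v\|\,|(1-S_i^{\mp1})\delta_iv|_{i,\pm}+\|v\|^2 .
\]
Therefore
\[
 |v|_K^2\lesssim h^{-1/2}\|v\|\,|v|_D+\|v\|^2\lesssim(\sigma h)^{-1/2}|v|_*^2 ,
\]
which is the first part of \eqref{DC3} with $r=2$. The second part follows from \eqref{E:shift}. Finally, \eqref{E:expand} and \eqref{E:eta} yield \eqref{DC4}, because $|\varphi|$ is bounded near $\Omega$ and $\lambda\ge1$.

\subsection{Proof of Theorem \ref{T:accuracy}}

Normalize $\|u\|_{(s)}+\|f\|_{(s)}=1$. Let $J_\mu$ be a standard mollifier of radius $\mu\in(0,1]$, and set $v=PJ_\mu u$. Then
\begin{equation}\label{E:moll}
 \|u-J_\mu u\|+\|f-J_\mu f\|\lesssim\mu^s,\qquad\|J_\mu u\|_{H^j}\lesssim\mu^{s-j}\quad(1\le j\le3).
\end{equation}
The commutator $\mathcal LJ_\mu-J_\mu\mathcal L$ has the kernel
\[
 \sum_i\partial_{x_i}\bigl[J_\mu(x-x')(A_i(x)-A_i(x'))\bigr]+J_\mu(x-x')(B(x)-B(x')).
\]
This kernel is $O(\mu^{-d})$, vanishes for $|x-x'|>\mu$, and has integral $O(\mu)$ with respect to $x'$. Subtracting $u(x)$ under the integral, we get $\|f-\mathcal LJ_\mu u\|\lesssim\mu^s$.

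Let $A_h$ be the operator of the target. We use its second-order consistency,
\[
 \|A_hP\psi-P\mathcal L\psi\|\lesssim h^2\|\psi\|_{H^3}.
\]
For the central part of the flux, this follows from the Bramble--Hilbert lemma. The remaining part of the flux is $A_i^++A_i^-$ times a constant multiple of the third difference of $P\psi$, so it needs no smoothness of the splitting. Hence $\rho:=Pf-A_hv$ satisfies
\[
 \|\rho\|\lesssim\mu^s+h^2\mu^{s-3}.
\]

The functions $e^k=u^k-v$ solve $\ell_h(e^{k+1},\cdot)=b_h(e^k,\cdot)+(\rho,\cdot)$, with $e^0=-v$. Since $\|\delta_iv\|\le h\|\partial_iJ_\mu u\|$, formula \eqref{E:kappa} gives $|b_h(v,e^1)|\lesssim h^{1/2}\mu^{s-1}|e^1|_K$. By \eqref{E:N},
\[
 N(e^1)\lesssim h\mu^{2s-2}+\|\rho\|^2 .
\]
Now sum \eqref{E:energy} over the steps from $e^1$ to $e^n$. Using $N(e^n)\gtrsim\|e^n\|^2$ and Young's inequality, we obtain
\[
 \frac1n\sum_{k=1}^n\|e^k\|^2\lesssim\frac{N(e^1)}n+\|\rho\|^2\lesssim\frac hn\,\mu^{2s-2}+\mu^{2s}+h^4\mu^{2s-6}.
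\]
For $\mu=\max\{h^{2/3},(h/n)^{1/2}\}$, the right-hand side is $O(\mu^{2s})$. So is $\|Pu-v\|^2$ by \eqref{E:moll}, which completes the proof.\qed

\section{Verification of the assumptions for finite elements}\label{S:fe}

\subsection{Preliminaries}

Let $I_h$ be the nodal interpolant and $w=e^{-\lambda\varphi}$, so that $W^{\pm1}v=I_h(w^{\pm1}v)$. On a vertex patch, $w/w(z)=1+O(\lambda h)$. The inverse inequality and \eqref{E:stab} therefore give
\begin{equation}\label{E:patch}
 W^{\pm1}v=w(z)^{\pm1}(v+\eta_z^\pm)\quad\text{on }\omega_z,\qquad
 k_z(\eta_z^\pm,\eta_z^\pm)\lesssim\lambda^2h\|v\|_{\omega_z}^2 .
\end{equation}

We also write $W^{\pm1}v=w^{\pm1}(v+\chi^\pm)$ and claim that
\begin{equation}\label{E:super}
 \|\chi^\pm\|+h\|\nabla\chi^\pm\|\lesssim\lambda h^2\|\nabla v\|+\lambda^2h^2\|v\|\lesssim\lambda h\|v\| .
\end{equation}
On an element $T$, expand $w^{\pm1}=w(x_T)^{\pm1}(1+m_1+m_2)$ about a point $x_T\in T$. Here $m_1$ is affine, $|m_1|+h|\nabla m_1|\lesssim\lambda h$, and $|m_2|+h|\nabla m_2|\lesssim\lambda^2h^2$. If $\bar v$ is the mean of $v$ on $T$, then $I_h$ reproduces $v+m_1\bar v$. Thus only $m_1(v-\bar v)+m_2v$ contributes to the interpolation error. Bounding this function in the maximum norm and applying inverse inequalities proves \eqref{E:super}.

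\subsection{Verification of \eqref{DC1}, \eqref{DC2}, and \eqref{DC4}}

Define $g_\lambda(u,v):=g(u,v)+\lambda\sum_i(\partial_i\varphi\,A_iu,v)$. Then
\[
 g(W^{-1}v,Wv)=g_\lambda(v+\chi^-,v+\chi^+),
\]
and integration by parts gives
\[
 g_\lambda(v,v)\ge(\sigma-C)\|v\|^2+\tfrac12(|A_\nu|v,v)_{\partial\Omega}.
\]
By \eqref{E:super} and $|v|_K\simeq h^{1/2}\|\nabla v\|$, the volume terms containing $\chi^\pm$ are bounded by
\[
 C\lambda h\|\nabla v\|\|v\|+C\sigma^2h\|v\|^2\lesssim\Rem(v).
\]
Since $0\le A_\nu^-\le|A_\nu|$, the boundary terms containing $\chi^\pm$ are bounded by
\[
 \tfrac12(|A_\nu|v,v)_{\partial\Omega}+C\|\chi^+\|_{\partial\Omega}^2+C\|\chi^-\|_{\partial\Omega}^2 .
\]
The trace inequality and \eqref{E:super} give $\|\chi^\pm\|_{\partial\Omega}^2\lesssim\lambda^2h\|v\|^2$. Hence $g(W^{-1}v,Wv)\ge\sigma\|v\|^2-C\Rem(v)$. By \eqref{E:patch},
\[
 \sum_zk_z(W^{-1}v,Wv)=\sum_zk_z(v+\eta_z^-,v+\eta_z^+)\ge|v|_K^2-C\Rem(v),
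\]
and \eqref{DC1} follows.

The form $b_z:=k_z-s_z$ is symmetric and satisfies $0\le b_z\le k_z$. With $\eta_z^-$ belonging to $u$ and $\eta_z^+$ to $v$, we have
\[
 2b_h^\lambda(u,v)\le\sum_zb_z(u+\eta_z^-,u+\eta_z^-)+\sum_zk_z(v+\eta_z^+,v+\eta_z^+).
\]
Expanding and using \eqref{E:patch} proves \eqref{DC2}. Estimate \eqref{DC4} is immediate from \eqref{E:patch} and \eqref{E:super}.

\subsection{Verification of \eqref{DC3}}

The second inequality holds because $s_z\le k_z$. For the first, we compare $v$ with a smooth function. By \eqref{E:stab} and the Poincar\'e inequality, there are $q_z\in\mathcal P_p$ such that
\[
 \|v-q_z\|_{\omega_z}+h\|\nabla(v-q_z)\|_{\omega_z}\lesssim h^{1/2}s_z(v,v)^{1/2}.
\]
Let $(\psi_z)$ be a smooth partition of unity on $\overline\Omega$, with $\psi_z=0$ on $\Omega\setminus\omega_z$ and $|\nabla^j\psi_z|\lesssim h^{-j}$ for $j\le p+1$. Set $\tilde v=\sum_z\psi_zq_z$. On an element $T$ with a vertex $z_0$,
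\[
 \tilde v-q_{z_0}=\sum_{z\in T}\psi_z(q_z-q_{z_0}),\qquad
 \|q_z-q_{z_0}\|_T\le\|v-q_z\|_T+\|v-q_{z_0}\|_T .
\]
Inverse inequalities and $\nabla^{p+1}q_{z_0}=0$ now give
\begin{equation}\label{E:lift}
 \|v-\tilde v\|+h\|\nabla(v-\tilde v)\|+h^{p+1}\|\nabla^{p+1}\tilde v\|\lesssim h^{1/2}|v|_D .
\end{equation}
We apply the interpolation inequality \cite[Thm.~5.2]{AF03}
\[
 \|\nabla\tilde v\|\lesssim\mu^{-1}\|\tilde v\|+\mu^p\|\nabla^{p+1}\tilde v\|,\qquad0<\mu\le1,
\]
with $\mu=h/t$ and $t=(\sigma h)^{1/(2p+2)}\in[h,1]$. Combined with \eqref{E:lift}, it yields
\[
 |v|_K\lesssim|v|_D+th^{-1/2}\|v\|+t^{-p}|v|_D\lesssim t^{-p}|v|_*,
\]
since $th^{-1/2}=t^{-p}\sigma^{1/2}$. This is \eqref{DC3} with $r=p+1$. The proof of Theorem~\ref{T:pairs} is complete.

\section{Lower bounds}\label{S:lower}

In this section the equation is scalar, $d=2$, $B=0$, and $A_1,A_2>0$ are constant. We take $A_j^+=A_j$ and $A_j^-=0$. On the mode $e^{\mathrm i\theta\cdot x/h}$, the $\kappa$-scheme acts as multiplication by $\beta+h^{-1}\alpha(\theta)$, where
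\begin{equation}\label{E:symbol}
 \Re\alpha=\tau\sum_jA_j(1-\cos\theta_j)^2,\qquad
 \Im\alpha=\sum_jA_j\sin\theta_j\bigl(1+\tau(1-\cos\theta_j)\bigr).
\end{equation}

\subsection{The length of the slow phase}

\begin{theorem}\label{T:slow}
Let $\beta=0$ and let $\Omega\subset\R^2$ be any bounded Lipschitz domain. For small $h$ and $n\le ch^{-1/2}$, there is $v\in V_h\setminus\{0\}$ with $\tn{E^nv}\ge\frac12\tn v$.
\end{theorem}

\begin{proof}
We may use complex-valued functions, since the real or the imaginary part then gives a real example. For constant coefficients, $\Re\ell_h(y,y)=|y|_K^2$ and $|b_h(u,y)|\le|u|_K|y|_K$. Hence $E$ is nonexpansive in $|\cdot|_K$.

Let $\theta_2=h^{1/4}$. By \eqref{E:symbol}, there is $\theta_1$ with $|\theta_1|\simeq h^{1/4}$ and $\Im\alpha(\theta)=0$, and then $|\alpha(\theta)|\lesssim h$. Fix a nonzero $\chi\in C_c^\infty(\Omega)$ and put $v=\chi e^{\mathrm i\theta\cdot x/h}$. Then $\|v\|\simeq1$ and $|v|_K\simeq h^{-1/4}$.

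Write $\alpha(\theta)=\sum_k\alpha_ke^{\mathrm ik\cdot\theta}$. We have $A_hv=\psi e^{\mathrm i\theta\cdot x/h}$, where
\[
 \psi(x)=\frac{\alpha(\theta)}h\chi(x)+\sum_k\alpha_ke^{\mathrm ik\cdot\theta}\,\frac{\chi(x+kh)-\chi(x)}h
\]
is bounded in $C^1$ uniformly in $h$. The exponential equals its forward difference in $x_1$ divided by $e^{\mathrm i\theta_1}-1$. Summation by parts and the discrete Poincar\'e inequality $h\|y\|\lesssim\|\delta_1y\|$ therefore give
\[
 |a_h(v,y)|\lesssim h^{-1/4}\bigl(\|\delta_1y\|+h\|y\|\bigr)\lesssim h^{1/4}|y|_K\qquad\forall y\in V_h .
\]
Since $\ell_h(v-Ev,\cdot)=a_h(v,\cdot)$, it follows that $|v-Ev|_K\lesssim h^{1/4}$. By telescoping,
\[
 |E^nv|_K\ge|v|_K-Cnh^{1/4}\ge(1-Cnh^{1/2})|v|_K .
\]
As $\|v\|\lesssim h^{1/4}|v|_K$, the claim follows.
\end{proof}

\subsection{A barrier for monotone drivers}

We now work on the torus and allow more general schemes. Let $A_h$ be a real stencil with symbol $\beta+h^{-1}\alpha(\theta)$, where $\alpha$ is a fixed trigonometric polynomial and
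\begin{equation}\label{E:order}
 \alpha(\theta)=\mathrm i(A_1\theta_1+A_2\theta_2)+O(|\theta|^2),\qquad|\Re\alpha(\theta)|\lesssim|\theta|^{2r},\qquad r\ge2 .
\end{equation}
By \eqref{E:symbol}, the $\kappa$-schemes satisfy this with $r=2$. Let $L_h$ be a monotone scheme with symbol $h^{-1}l(\theta)$, where
\[
 l(\theta)=\beta h+\sum_kc_k(1-e^{-\mathrm ik\cdot\theta}).
\]
The sum runs over a fixed finite set of vectors $k\in\Z^2$ that spans $\R^2$, and the $c_k>0$ are fixed. For a consistent monotone scheme, the spanning condition holds unless the flow is parallel to a stencil vector.

Let $\mathcal K_n(f)$ be the span of all vectors obtained from $f$ by applying at most $n$ operators among $A_h$, $L_h^{-1}$, $S_1$, $S_2$, and their transposes. Started from zero, defect correction with arbitrary relaxation, preconditioned GMRES, BiCGStab, and conjugate gradients for the normal equations all have their $n$-th iterate in $\mathcal K_{Cn}(f)$.

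\begin{theorem}\label{T:barrier}
There is $c>0$ such that, for $1\le\beta\le c/h$ and $1\le n\le c(\beta h)^{-1+1/r}$, some real $u\ne0$ satisfies
\[
 \|u-x\|\ge\tfrac12\|u\|\quad\forall x\in\mathcal K_n(A_hu),\qquad
 \|u-A_hx\|\ge\tfrac12\|u\|\quad\forall x\in\mathcal K_n(u).
\]
\end{theorem}

\begin{proof}
Fix $\theta_2\in2\pi h\Z$ with $\theta_2\simeq(\beta h)^{1/(2r)}$, and set $\varrho=\theta_2^2$. In both statements, the vector to be estimated is obtained from $u$ by a multiplier
\[
 F=1-Q\,(\beta+h^{-1}\alpha),
\]
where $Q$ is the symbol of a linear combination of admissible products. We regard $F$ as a function of $\theta_1$.

\emph{Step 1: Location of the poles.} By the spanning condition, $\sum_kc_k(1-\cos k\cdot\theta)$ has finitely many zeros modulo $2\pi$, and all are nondegenerate minima. For small $\theta_2$, it follows that $\Re l\gtrsim\varrho$ for every real $\theta_1$. Since $l$ is Lipschitz in $\theta_1$ for $|\Im\theta_1|\le1$, it has no zero in a strip $|\Im\theta_1|\le c_1\varrho$. The same holds for the transposed symbol. Thus $Q$ and $F$ are rational functions of $z=e^{\mathrm i\theta_1}$. They have at most $Cn$ poles, counted with multiplicity and including $0$ and $\infty$, all at distance $\gtrsim\varrho$ from the unit circle.

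\emph{Step 2: A derivative bound.} We use the classical Blaschke product argument, cf.\ \cite{Wa69}. Let $M=\max_{|z|=1}|F|$. Multiply $F$ by the Blaschke product of its poles $z_j$ in the unit disc and apply the maximum principle. For $|z_j|\le|z|\le1$,
\[
 \Bigl|\frac{z-z_j}{1-\bar z_jz}\Bigr|\ge1-2\,\frac{1-|z|}{1-|z_j|}.
\]
Arguing in the same way with $1/z$, we find $|F|\le2M$ for $|\Im\theta_1|\le2c_2\varrho/n$, with a small constant $c_2$. Cauchy's estimate gives
\begin{equation}\label{E:bernstein}
 |F'(\theta_1)|\lesssim Mn/\varrho\qquad\text{for }|\Im\theta_1|\le c_2\varrho/n .
\end{equation}
The hypothesis on $n$ means that $\beta hn/\varrho\lesssim c$. Let $m$ be the maximum of $|F|$ over the grid frequencies $\theta_1\in2\pi h\Z$. Then \eqref{E:bernstein} and $\beta\ge1$ give $M\le m+CcM$, so $M\le2m$ for small $c$.

\emph{Step 3: A zero of the target symbol.} By \eqref{E:order} and $A_1\ne0$, there is a real $\theta_1^0=O(\theta_2)$ with $\Im\alpha(\theta_1^0,\theta_2)=0$. At this point, $|\beta h+\alpha|\lesssim\beta h$ and $\partial_{\theta_1}\alpha$ is close to $\mathrm iA_1$. Hence $\beta h+\alpha$ has a complex zero $\theta_1^*$ with $|\theta_1^*-\theta_1^0|\lesssim\beta h$. For small $c$, this zero lies in the strip of \eqref{E:bernstein}, and $F(\theta_1^*)=1$. A grid frequency lies within $O(\beta h)$ of $\theta_1^*$. Therefore $1\le m+CcM\le2m$, that is, $m\ge\frac12$.

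\emph{Step 4: One vector for all multipliers.} We argue as in \cite{GG94,Jo94}. The admissible $F$ form a finite-dimensional affine space. The expression $\sum_{\theta_1}\pi(\theta_1)|F(\theta_1)|^2$ is convex in $F$ and linear in the probability vector $\pi$ on the grid frequencies modulo $2\pi$. By the minimax theorem and Step~3, there is one $\pi$ for which it is at least $\frac14$ for all $F$. Take
\[
 u=\Re\sum_{\theta_1}\pi(\theta_1)^{1/2}e^{\mathrm i\theta\cdot x/h}.
\]
Since $0<\theta_2<\pi$, these modes are orthogonal to their conjugates. For every real operator with symbol $F$, the image of $u$ thus has squared norm $\|u\|^2\sum\pi|F|^2\ge\frac14\|u\|^2$.
\end{proof}

For $r=2$, this matches Theorem~\ref{T:step}: a number of solves proportional to $(\beta h)^{-1/2}$ is necessary and sufficient to halve the error.

\subsection{Sharpness of the accuracy estimate}

\begin{theorem}\label{T:acclower}
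In the setting of Theorem~\ref{T:accuracy}, let $A_1/A_2$ be rational and $1\le n\le c/h$, with constants depending on $\beta$. There is a nonzero smooth solution $u$ such that
\[
 \|u^k-Pu\|\gtrsim(h/n)^{s/2}\bigl(\|u\|_{(s)}+\|f\|_{(s)}\bigr)\qquad\text{for all }k\le n .
\]
In particular, the accuracy $O(h^{2s/3})$ requires $n\gtrsim h^{-1/3}$ steps.
\end{theorem}

\begin{proof}
For a large constant $M$, choose $\xi\in2\pi\Z^2$ with $A_1\xi_1+A_2\xi_2=0$ and $h|\xi|^2\simeq Mn$. For small $c$ we have $h|\xi|\le1$. Let $u=\cos(\xi\cdot x)$, so that $f=\beta u$. Then $\|Pu\|\simeq1$ and $\|u\|_{(s)}+\|f\|_{(s)}\lesssim|\xi|^s$.

On this mode, the symbol of the driver has real part $\gtrsim h|\xi|^2$, and that of $E$ has modulus at most one. With $L_h$ the upwind operator, $u^k=\sum_{j<k}E^jL_h^{-1}Pf$. Hence
\[
 \|u^k\|\lesssim\frac{n\beta}{h|\xi|^2}\|Pu\| ,
\]
which gives $\|u^k\|\le\frac12\|Pu\|$ for $M$ large enough. Thus $\|u^k-Pu\|\gtrsim1$, while $|\xi|^s\simeq(n/h)^{s/2}$.
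\end{proof}

\subsection{Conclusions}

For second-order upwind-biased schemes, three iteration counts describe defect correction. Rough solutions are resolved to discretization accuracy after $h^{-1/3}$ steps. Algebraic convergence sets in after $h^{-1/2}$ steps, and by $h^{-1}$ steps the average rate is independent of the mesh. The upper bounds come from a single energy inequality, which needs neither constant coefficients nor a structured mesh. Theorem~\ref{T:barrier} shows that, on the model problem, a faster method must use more than fixed non-aligned monotone stencils and local operations. Coarse-grid corrections and higher-order drivers are not subject to this bound.

\end{document}
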